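\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J_0}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{\textbf{A Short Construction of Mountain-Pass Solutions for Ergodic Mean-Field Game Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kong, Tong and Zeng proved that the potential-free ergodic mean-field game system in $\R^n$, with a homogeneous Hamiltonian and an aggregating power coupling, has a mountain-pass solution for every exponent between the mass-critical and the Sobolev-critical one. We give a short, self-contained proof of their theorem. The unknown in our variational problem is the coupling term of the Hamilton--Jacobi equation. On a large torus we minimize its $L^{1+1/\alpha}$ norm, subject to a pointwise cap and a lower bound on the ergodic constant. Harnack's inequality shows that the cap is not reached, so the minimizer solves the periodic system. A single limit then gives a solution in $\R^n$ together with the sharp Gagliardo--Nirenberg inequality, which identifies the mountain-pass level. Only textbook linear elliptic theory and the Leray--Schauder theorem are quoted.
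\end{abstract}

\section{Introduction}

We study the stationary Mean-Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=-m^\alpha, & x\in\R^n,\\
\Delta m+\nabla\cdot(m\nabla H(\nabla u))=0, & x\in\R^n,\\
\int_{\R^n}m\,dx=M,
\end{cases}
\end{equation}
where $n\ge2$, $\alpha>0$ and $M>0$ are given and $(u,m,\lambda)$ is unknown. Systems of this kind go back to Lasry and Lions \cite{LL07} and to Huang, Malham\'e and Caines \cite{HMC}. Each player controls the drift of a diffusion so as to minimize a long-run average cost. The function $u$ is the value function, $\lambda$ is the optimal cost, and $m$ is the invariant density of the optimally controlled process. The cost $-m^\alpha$ rewards crowding. As usual, a classical solution has $u\in C^2$, and the second equation is understood weakly.

Our assumption on the Hamiltonian is
\begin{itemize}
\item[(H)] $H\in C^1(\R^n)$ is convex, positively homogeneous of degree $\gamma>1$, and positive away from the origin.
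\end{itemize}
It follows from hypotheses (H1)--(H2) of \cite{KTZ}, which also ask for strict convexity and for $C^2$ regularity away from the origin. Let $\gamma'=\gamma/(\gamma-1)$. The Legendre transform $L$ of $H$ is finite, nonnegative and positively homogeneous of degree $\gamma'$. Moreover
\begin{equation}\label{euler}
|\nabla H(p)|\le C|p|^{\gamma-1},\qquad p\cdot\nabla H(p)=\gamma H(p),\qquad L(\nabla H(p))=(\gamma-1)H(p).
\end{equation}

For a pair $z=(m,w)$ with $m\ge0$, set
\[
\cK(z)=\int_{\R^n}mL\Big(-\frac wm\Big)dx,\qquad \cM(z)=\int_{\R^n}m\,dx,\qquad \cN(z)=\int_{\R^n}m^{1+\alpha}dx.
\]
Here $mL(-w/m)$ means $\sup_{p}\{-p\cdot w-mH(p)\}$, so $\cK$ is convex. The energy associated with \eqref{MFG} is
\[
\cJ(z)=\cK(z)-\frac{\cN(z)}{1+\alpha},
\]
with $\cJ=+\infty$ where $\cK=+\infty$. The admissible set of \cite{KTZ} is
\[
\cA=\Big\{(m,w)\in(L^1\cap W^{1,\hat q})\times L^1:\ \Delta m=\nabla\cdot w,\ \ m\ge0,\ m\not\equiv0,\ \int_{\R^n}Vm\,dx<\infty\Big\},
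\]
and we write $\cA_M=\{z\in\cA:\cM(z)=M\}$. The exponent $\hat q$ equals $n/(n-\gamma'+1)$ if $\gamma'<n$, equals $\gamma'$ if $\gamma'>n$, and lies in $(2n/(n+2),n)$ if $\gamma'=n$. The weight $V$ is locally bounded and tends to $+\infty$ at infinity. Of the other conditions placed on it in \cite{KTZ}, we need only that, for some $C,d>0$ and all large $|x|$,
\begin{equation}\label{V}
V(x)\le C|x|^d,\qquad \sup_{0\le\nu\le1}V(\nu x)\le CV(x).
\end{equation}

Two exponents govern the problem:
\[
\alpha_*=\frac{\gamma'}n,\qquad \alpha^*=\frac{\gamma'}{n-\gamma'}\quad(\alpha^*=+\infty\text{ if }\gamma'\ge n).
\]
Cirant \cite{C16} identified them and obtained solutions on the torus for $\alpha<\alpha^*$, with a smallness condition on the coupling when $\alpha\ge\alpha_*$. In $\R^n$, Cesaroni and Cirant \cite{CC} found ground states for $\alpha<\alpha_*$, and Cirant, Kong, Wei and Zeng \cite{CKWZ} treated $\alpha=\alpha_*$. For $\alpha>\alpha_*$ the energy has no lower bound on $\cA_M$. If $H(p)=C|p|^\gamma$, radial solutions can still be sought through a $\gamma'$-Laplace equation; see Li, Liu, Wei and Wu \cite{LLWW} for mountain-pass solutions with mixed couplings obtained in this way. That reduction is not available for a general $H$.

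The general case $\alpha_*<\alpha<\alpha^*$ was settled by Kong, Tong and Zeng \cite{KTZ}, and we know of no other proof. They add a coercive potential and mollify a constraint, and they recover $u$ by two linearizations and a minimax theorem. They then remove both approximations, using maximal regularity for Hamilton--Jacobi equations, concentration-compactness and Pohozaev identities. Our purpose is to reach the same theorem by a much shorter route.

\subsection{Main results}

Given $R_0>0$, consider endpoints $z_1,z_2\in\cA_M$ such that
\begin{equation}\label{ends}
\cK(z_1)\le R_0,\qquad \cK(z_2)\ge2R_0,\qquad \cJ(z_1)>0>\cJ(z_2).
\end{equation}
Let $\Gamma$ be the set of continuous paths $h:[0,1]\to\cA_M$ from $z_1$ to $z_2$, and put
\[
e_{MP}=\inf_{h\in\Gamma}\ \sup_{t\in[0,1]}\cJ(h(t)).
\]
No topology is specified in \cite{KTZ}. We use the norm of $(L^1\cap W^{1,\hat q}\cap L^{1+\alpha})\times L^1$. By the Sobolev embedding, this is just the topology of the space in which $\cA$ is defined (for $\gamma'=n$, once $\hat q$ is close enough to $n$). Remark \ref{rem:top} shows that the choice matters little.

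The first result is \cite[Theorem 1.1]{KTZ}, with an explicit range for the small constant $R_0$.

\begin{theorem}\label{thm:MP}
Assume \textup{(H)}, and let $\alpha_*<\alpha<\alpha^*$ and $M>0$. Then \eqref{MFG} has a classical solution $(\hat u,\hat m,\hat\lambda)$ with $\hat u\in C^2(\R^n)$, $\hat\lambda<0$, and $\hat m\in W^{1,p}(\R^n)$ for all $1<p<\infty$. The density $\hat m$ is positive and decays exponentially. The pair $\hat z=(\hat m,-\hat m\nabla H(\nabla\hat u))$ belongs to $\cA_M$, and $\cJ(\hat z)>0$. For every $R_0\in(0,\cJ(\hat z)]$ there are endpoints satisfying \eqref{ends}, and for all such endpoints
\[
e_{MP}=\cJ(\hat z).
\]
\end{theorem}

The proof also gives \cite[Theorem 1.2]{KTZ}, on a set that involves neither $V$ nor $\hat q$. Let
\[
\cD=\{z=(m,w)\in L^1\times L^1:\ \Delta m=\nabla\cdot w,\ \ m\ge0,\ m\not\equiv0,\ \ \cK(z)<\infty\}.
\]
This set contains every element of $\cA$ with finite $\cK$.

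\begin{theorem}\label{thm:GN}
Assume \textup{(H)}, let $0<\alpha<\alpha^*$, and put $\theta=n\alpha/\gamma'$. Then
\[
\Gamma_\alpha:=\inf_{z\in\cD}\frac{\cK(z)^\theta\,\cM(z)^{1+\alpha-\theta}}{\cN(z)}
\]
is positive and is attained by an element of $\cA$. If $\alpha>\alpha_*$, it is attained by $\hat z$.
\end{theorem}

We describe the idea. For a bounded periodic function $f$, let $\Lambda(f)$ be the constant for which $-\Delta u+H(\nabla u)+f=\Lambda(f)$ has a periodic solution. The invariant density $m$ of this solution is a subgradient of $\Lambda$ at $f$. Hence, if we minimize $\int f^{1+1/\alpha}$ subject to $\Lambda(f)\ge1$, the optimality condition is $f=m^\alpha$, which is the MFG system. The value function is present from the start and does not have to be recovered. We impose the cap $f\le k$ on the torus of side $k$, so that every Hamilton--Jacobi equation we meet has bounded data. The assumption $\alpha<\alpha^*$ is used once, to show that the cap is not reached.

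Several ideas are borrowed. For $H(p)=|p|^2$, the number $-\Lambda(f)$ is the lowest eigenvalue of $-\Delta-f$. Our minimization is then a periodic form of Keller's problem \cite{Keller}, whose duality with the Gagliardo--Nirenberg inequality is classical; see \cite{CFL}. Lemma \ref{lem:cap} is a direct version of Cirant's blow-up bound in \cite{C16}. Gradient estimates like Lemma \ref{lem:grad} are well known \cite{LL89}, as is the strategy of proving regularity by blow-up \cite{CV}. Exponential decay is proved with a Lyapunov function, as in \cite{CC}. From \cite{KTZ} we keep the plan of first solving the system with $\lambda=-1$ and then rescaling. We also keep the use of paths made of dilations and segments, which is modeled on \cite{Jeanjean}. No result of these papers is used in the proofs.

Section \ref{sec:pre} treats the two equations separately. Section \ref{sec:aux} constructs a solution with $\lambda=-1$. Section \ref{sec:MP} deduces the two theorems.

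\section{Preliminary existence and regularity results}\label{sec:pre}

Functions on $\T_k=\R^n/k\mathbb Z^n$ are identified with periodic functions on $\R^n$. We fix $q>n$, and a \emph{strong solution} is a solution in $W^{2,q}_{\rm loc}\subset C^1$. For a bounded vector field $b$, write $\cL_b\varphi=\Delta\varphi-b\cdot\nabla\varphi$.

We use the $W^{2,q}$ and Schauder theory of the Laplacian \cite[Chapters 4 and 9]{GT}, and the fact that $1-\Delta:W^{1,p}(\R^n)\to W^{-1,p}(\R^n)$ is an isomorphism for $1<p<\infty$ \cite[Chapter V]{Stein}. We also use the following three results.

\begin{itemize}
\item[(A)] \emph{Strong maximum principle} \cite[Theorem 8.19]{GT}. Let $\varphi\in H^1_{\rm loc}(\R^n)$ satisfy $\cL_b\varphi\ge0$. If the essential supremum of $\varphi$ over $\R^n$ equals that over some ball, then $\varphi$ is constant. In particular, periodic subsolutions are constant.
\item[(B)] \emph{Harnack and H\"older estimates} \cite[Theorems 8.20 and 8.24]{GT}. Let $0\le m\in H^1_{\rm loc}(\R^n)$ solve $\Delta m+\nabla\cdot(mb)=0$, with $|b|\le B$. There is $C_0=C_0(n)\ge1$ such that $\sup_{B_\rho(x)}m\le C_0\inf_{B_\rho(x)}m$ whenever $\rho B\le1$. Also $\|m\|_{C^{0,\tau}(B_1(x))}\le C\sup_{B_2(x)}m$, with $\tau>0$ and $C$ depending only on $n$ and $B$.
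\item[(C)] \emph{Leray--Schauder theorem} \cite[Theorem 11.3]{GT}. A continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $u=\sigma Tu$, $0<\sigma\le1$, form a bounded set.
\end{itemize}

\subsection{Hamilton--Jacobi equations}

\begin{lemma}\label{lem:grad}
There is $C=C(n,H)$, independent of the period, such that every periodic strong solution of $-\Delta u+H(\nabla u)=h$ with $h\in L^\infty$ satisfies $\|\nabla u\|_\infty^\gamma\le C\|h\|_\infty$.
\end{lemma}

\begin{proof}
Suppose that there are solutions with $\|\nabla u_j\|_\infty^\gamma>j\|h_j\|_\infty$. The scaling $u\mapsto\ell^{\gamma'-2}u(\ell\,\cdot)$ multiplies both $\|\nabla u\|_\infty^\gamma$ and $\|h\|_\infty$ by $\ell^{\gamma'}$. After scaling, translating and adding constants, we may therefore assume that
\[
u_j(0)=0,\qquad |\nabla u_j(0)|=\|\nabla u_j\|_\infty=1,\qquad \|h_j\|_\infty\to0.
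\]
Then $\Delta u_j$ is uniformly bounded, so $(u_j)$ is bounded in $W^{2,q}_{\rm loc}$. A subsequence converges in $C^1_{\rm loc}$ to a strong solution of $\Delta v=H(\nabla v)$ such that $|\nabla v|\le1$ and $e=\nabla v(0)$ is a unit vector.

Differentiating the equation, we find that $\partial_ev\in H^1_{\rm loc}$ solves $\cL_b(\partial_ev)=0$ with $b=\nabla H(\nabla v)$. This function attains its maximum $1$ at the origin, so $\partial_ev\equiv1$ by (A). Since $|\nabla v|\le1$, we get $\nabla v\equiv e$. Hence $H(e)=\Delta v=0$, contrary to (H).
\end{proof}

\begin{lemma}\label{lem:cell}
For $0\le f\in L^\infty(\T_k)$ there is a unique constant $\Lambda_k(f)$ such that
\begin{equation}\label{cell}
-\Delta u+H(\nabla u)+f=\Lambda_k(f)
\end{equation}
has a strong solution on $\T_k$. Moreover $0\le\Lambda_k(f)\le\|f\|_\infty$, and every solution satisfies $\|\nabla u\|^\gamma_\infty\le C\|f\|_\infty$ with $C=C(n,H)$.
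\end{lemma}

\begin{proof}
Suppose that $u$ solves the equation with data $f$ and constant $\Lambda$, and that $v$ solves it with data $g$ and constant $\Lambda'$. With $b=\nabla H(\nabla u)$, the convexity of $H$ gives
\begin{equation}\label{convex}
\cL_b(v-u)\ge(g-f)-(\Lambda'-\Lambda).
\end{equation}
By (A), the right side cannot be bounded below by a positive constant. Hence $f\le g$ implies $\Lambda\le\Lambda'$, which proves uniqueness. Comparison with constant data, for which the zero function is a solution, gives $0\le\Lambda\le\|f\|_\infty$. Thus $|\Lambda-f|\le\|f\|_\infty$, and Lemma \ref{lem:grad} gives the gradient bound.

For existence, define $T$ on $C^1(\T_k)$ by letting $Tu$ be the mean-zero solution of
\[
\Delta(Tu)=H(\nabla u)+f-a,
\]
where $a$ is the mean of $H(\nabla u)+f$. The map $T$ is continuous and compact by the $W^{2,q}$ estimate. If $u=\sigma Tu$ with $0<\sigma\le1$, then $v=\sigma^{\gamma'-1}u$ solves $-\Delta v+H(\nabla v)+\sigma^{\gamma'}f=\sigma^{\gamma'}a$. The gradient bound for $v$ reads $\|\nabla u\|_\infty^\gamma\le C\|f\|_\infty$. As $u$ has mean zero, (C) gives a fixed point, and it solves \eqref{cell}.
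\end{proof}

\subsection{Fokker--Planck equations}

\begin{lemma}\label{lem:inv}
Let $u$ solve \eqref{cell} and put $b=\nabla H(\nabla u)$. Then $\Delta m+\nabla\cdot(mb)=0$ has a positive continuous solution $m\in H^1(\T_k)$, and
\begin{equation}\label{subgrad}
\big(\Lambda_k(g)-\Lambda_k(f)\big)\int_{\T_k}m\,dx\ge\int_{\T_k}(g-f)\,m\,dx\qquad\text{for all }0\le g\in L^\infty(\T_k).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cL_b:H^1(\T_k)\to H^{-1}(\T_k)$ is a compact perturbation of $\Delta-1$, so it is Fredholm of index zero. By (A), its kernel consists of the constants. Hence the kernel of its adjoint is spanned by one function $m$, and $\cL_b\varphi=h$ is solvable exactly when $\int hm=0$. If $m$ changed sign, there would be a bounded $h\ge0$, $h\not\equiv0$, with $\int hm=0$, contrary to (A). So we may take $m\ge0$, and $m$ is continuous and positive by (B). Integrating \eqref{convex} against $m$ gives \eqref{subgrad}.
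\end{proof}

\begin{lemma}\label{lem:test}
Let $m,w\in L^1(\R^n)$ satisfy $\Delta m=\nabla\cdot w$. If $\varphi\in C^1(\R^n)$ and both $\nabla\varphi$ and $\Delta\varphi$ are bounded, then
\[
\int_{\R^n}(m\Delta\varphi+w\cdot\nabla\varphi)\,dx=0.
\]
\end{lemma}

\begin{proof}
For compactly supported $\varphi$, mollify and use dominated convergence. In general, apply this case to $\zeta(\cdot/R)\varphi$, where $\zeta\in C_c^\infty$ equals $1$ near the origin. Since $\varphi$ grows at most linearly, the gradients and Laplacians of these functions are bounded uniformly in $R\ge1$. Let $R\to\infty$.
\end{proof}

\section{Existence of solutions to auxiliary MFG systems}\label{sec:aux}

Throughout this section $0<\alpha<\alpha^*$ and $\beta=1+1/\alpha$. Thus $\beta$ is the conjugate exponent of $1+\alpha$, we have $\alpha\beta=1+\alpha$, and the condition $\alpha<\alpha^*$ is equivalent to
\begin{equation}\label{subcrit}
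\beta>n/\gamma'.
\end{equation}
We shall solve the normalized system
\begin{equation}\label{aux}
-\Delta u+H(\nabla u)+m^\alpha=1,\qquad \Delta m+\nabla\cdot(m\nabla H(\nabla u))=0.
\end{equation}

\begin{proposition}\label{prop:aux}
System \eqref{aux} has a solution $(u_0,m_0)$ in $\R^n$ such that $u_0\in C^2$, $\nabla u_0$ is bounded, $m_0\in W^{1,p}$ for all $1<p<\infty$, and $0<m_0\le Ce^{-\kappa|x|}$ for some $C,\kappa>0$. The pair $z_0=(m_0,-m_0\nabla H(\nabla u_0))$ lies in $\cA\cap\cD$, and there is $c\in(0,\infty)$ such that
\begin{gather}
\cK(z)+\cM(z)\ge c^{1/\beta}\,\cN(z)^{1/(1+\alpha)}\qquad\text{for all }z\in\cD,\label{ineq}\\
\cK(z_0)+\cM(z_0)=\cN(z_0)=c.\label{equal}
\end{gather}
\end{proposition}

\subsection{Periodic systems}

For integers $k\ge2$, consider the problem
\begin{equation}\label{ck}
c_k=\inf\Big\{\int_{\T_k}f^\beta dx:\ f\in L^\infty(\T_k),\ \ 0\le f\le k,\ \ \Lambda_k(f)\ge1\Big\}.
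\end{equation}
The function $f\equiv1$ is admissible, so $c_k<\infty$. We define $c=\limsup_{k\to\infty}c_k$.

\begin{lemma}\label{lem:dual}
The number $c$ is finite, and \eqref{ineq} holds (with $0\cdot\infty=0$, until we know that $c>0$).
\end{lemma}

\begin{proof}
Fix $z=(m,w)\in\cD$ and put $E=\cK(z)+\cM(z)$. For large $j$, let
\[
S_j=\{x:|x|<j,\ m(x)<j\},\qquad N_j=\int_{S_j}m^{1+\alpha}dx>0,\qquad g=\frac{E}{N_j}\,m^\alpha\mathbf 1_{S_j}.
\]
Then $\int gm=E$. Take $k$ so large that $g\le k$ and $S_j\subset(-k/2,k/2)^n$. Let $g_k\ge g$ be the periodic extension of $g$ from this cube, and let $v$ solve \eqref{cell} with data $g_k$. By the definition of $\cK$ and Lemma \ref{lem:test},
\begin{align*}
\cK(z)&\ge\int_{\R^n}\big(-w\cdot\nabla v-mH(\nabla v)\big)dx=\int_{\R^n}m\big(\Delta v-H(\nabla v)\big)dx\\
&=\int_{\R^n}m\big(g_k-\Lambda_k(g_k)\big)dx\ge E-\Lambda_k(g_k)\cM(z).
\end{align*}
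Hence $\Lambda_k(g_k)\ge1$, and $g_k$ is admissible in \eqref{ck}. It follows that $c\le\int g^\beta=E^\beta N_j^{1-\beta}$, that is,
\[
c^{1/\beta}N_j^{1/(1+\alpha)}\le E.
\]
This shows that $c<\infty$, because $\cD$ contains $(e^{-|x|^2},\nabla e^{-|x|^2})$. Letting $j\to\infty$ gives \eqref{ineq}.
\end{proof}

\begin{lemma}\label{lem:min}
Problem \eqref{ck} has a minimizer $f$, and $\Lambda_k(f)=1$. If $u$ solves \eqref{cell}, then the density $m$ of Lemma \ref{lem:inv} can be normalized so that
\begin{equation}\label{EL}
f=\min\{k,m^\alpha\}.
\end{equation}
\end{lemma}

\begin{proof}
Take a minimizing sequence $(f_j)$ and mean-zero solutions $u_j$ of \eqref{cell} with data $f_j$. By Lemma \ref{lem:cell}, $\Lambda_k(f_j)\in[1,k]$ and $(u_j)$ is bounded in $W^{2,q}(\T_k)$. Along a subsequence, $f_j\rightharpoonup f$ weakly-$*$ in $L^\infty$, the $u_j$ converge in $C^1$ and weakly in $W^{2,q}$, and $\Lambda_k(f_j)$ converges. Passing to the limit in the equation gives $\Lambda:=\Lambda_k(f)\ge1$. By weak lower semicontinuity, $f$ is a minimizer.

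Let $\bar m$ be the density of Lemma \ref{lem:inv} with $\int\bar m=1$. Taking $g=0$ in \eqref{subgrad} gives $\Lambda\le\int f\bar m$. Therefore
\[
a:=\int f\bar m+1-\Lambda\in[1,k].
\]
The function $t\mapsto\int\min\{k,(t\bar m)^\alpha\}\,\bar m$ is continuous, vanishes at $t=0$, and equals $k$ for large $t$. Choose $t>0$ where it equals $a$, and set $m=t\bar m$ and $g=\min\{k,m^\alpha\}$. Then
\begin{equation}\label{choice}
\int(g-f)\,m=(1-\Lambda)\int m\le0.
\end{equation}
By \eqref{subgrad}, $\Lambda_k(g)\ge1$. So $g$ is admissible, and $\int f^\beta\le\int g^\beta$. Together with \eqref{choice}, this yields
\[
\int\Big(\frac{f^\beta}\beta-fm\Big)\le\int\Big(\frac{g^\beta}\beta-gm\Big).
\]
For each $x$, however, $g(x)$ is the unique minimizer of $s\mapsto s^\beta/\beta-s\,m(x)$ on $[0,k]$. Hence $f=g$ almost everywhere, and \eqref{choice} gives $\Lambda=1$.
\end{proof}

\begin{lemma}\label{lem:cap}
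For all large $k$, system \eqref{aux} has a solution $(u_k,m_k)$ on $\T_k$ with $m_k>0$ and
\begin{equation}\label{unif}
\|m_k\|_\infty+\|\nabla u_k\|_\infty\le C,\qquad \int_{\T_k}m_k\,dx\le\int_{\T_k}m_k^{1+\alpha}dx=c_k,
\end{equation}
where $C$ does not depend on $k$.
\end{lemma}

\begin{proof}
Let $f,u,m$ be as in Lemma \ref{lem:min}. By \eqref{EL}, $f$ is continuous. Let $S=f(x_0)$ be its maximum, so that $1=\Lambda_k(f)\le S\le k$. By Lemma \ref{lem:cell} and \eqref{euler},
\[
|\nabla H(\nabla u)|\le C_1S^{1/\gamma'},\qquad C_1=C_1(n,H)\ge1.
\]
Apply (B) on the ball of radius $\rho=(C_1S^{1/\gamma'})^{-1}\le1$ about $x_0$. Since $m(x_0)^\alpha\ge S$, \eqref{EL} gives $f\ge C_0^{-\alpha}S$ on this ball. The ball fits in a period cell, so
\[
c_k=\int_{\T_k}f^\beta dx\ge(C_0^{-\alpha}S)^\beta|B_\rho|=C_2\,S^{\beta-n/\gamma'},
\]
with $C_2>0$ independent of $k$. The sequence $(c_k)$ is bounded by Lemma \ref{lem:dual}. By \eqref{subcrit}, $S$ is therefore bounded independently of $k$.

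For large $k$ we thus have $S<k$, and \eqref{EL} becomes $f=m^\alpha$. So $(u,m)$ solves \eqref{aux}, and $\int m^{1+\alpha}=\int f^\beta=c_k$. The gradient bound follows from Lemma \ref{lem:cell}. Finally, \eqref{subgrad} with $g=0$ gives $\int m\le\int fm=c_k$.
\end{proof}

\subsection{The system in the whole space}

\begin{proof}[Proof of Proposition \ref{prop:aux}]
\emph{Step 1: the limit.} Translate $(u_k,m_k)$ and add a constant to $u_k$ so that $u_k(0)=\min u_k=0$. By \eqref{unif}, (B) and the $W^{2,q}$ estimate, $m_k^\alpha$ and $\nabla u_k$ are bounded in a H\"older space on each ball. By the Schauder estimates, so is $D^2u_k$. At the minimum point of $u_k$, the equation gives
\[
m_k(0)^\alpha=1+\Delta u_k(0)\ge1.
\]
Along a subsequence, $u_k\to u$ in $C^2_{\rm loc}$ and $m_k\to m$ locally uniformly. The limit solves \eqref{aux}, the second equation in the sense of distributions. We have $u\ge0$ and $m(0)\ge1$, and the functions $m$, $\nabla u$ and $\Delta u$ are bounded. By Fatou's lemma,
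\begin{equation}\label{fatou}
\int_{\R^n}m\,dx\le c,\qquad 0<\int_{\R^n}m^{1+\alpha}dx\le c.
\end{equation}
Put $b=\nabla H(\nabla u)$, $w=-mb$ and $z_0=(m,w)$. Both $m$ and $w$ lie in $L^1\cap L^\infty$, and $(1-\Delta)m=m-\nabla\cdot w$. Hence $m\in W^{1,p}(\R^n)$ for all $1<p<\infty$, and $m>0$ by (B).

\smallskip
\emph{Step 2: optimality.} By \eqref{euler}, $\cK(z_0)=(\gamma-1)\int mH(\nabla u)<\infty$, so $z_0\in\cD$. Also
\begin{equation}\label{Lu}
\cL_bu=m^\alpha-1-(\gamma-1)H(\nabla u).
\end{equation}
Lemma \ref{lem:test} gives $\int m\,\cL_bu=0$, which says that $\cK(z_0)+\cM(z_0)=\cN(z_0)$. Inserting this in \eqref{ineq}, we get $\cN(z_0)\ge c$. With \eqref{fatou}, this proves \eqref{equal}.

\smallskip
\emph{Step 3: decay.} By (B), there are $\rho,C>0$ such that
\begin{equation}\label{mean}
m(x)\le C\int_{B_\rho(x)}m\,dy\qquad\text{for all }x\in\R^n.
\end{equation}
Since $m\in L^1$, there is $R$ such that $m^\alpha\le1/2$ outside $B_R$.

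We first show that $u$ grows linearly. Fix $\sigma>0$ with $n\sigma+\max_{|p|\le\sigma}H(p)<1/2$. Given $x$, the function $y\mapsto u(y)+\sigma\sqrt{1+|y-x|^2}$ attains its minimum at some point $\bar y$, because $u\ge0$. There $|\nabla u|\le\sigma$ and $\Delta u\ge-n\sigma$, so $m(\bar y)^\alpha>1/2$ by \eqref{aux}. Thus $\bar y\in B_R$, and comparing the values at $x$ and $\bar y$ gives
\begin{equation}\label{growth}
u(x)+\sigma\ge\sigma(|x|-R).
\end{equation}

Next fix $\varepsilon>0$ with $\varepsilon\|\nabla u\|_\infty^2\le1/4$. For $\delta>0$, let $\chi$ be a primitive of $e^{\varepsilon s}/(1+\delta e^{\varepsilon s})$. Then $0\le\chi''\le\varepsilon\chi'\le\varepsilon/\delta$, so Lemma \ref{lem:test} applies to $\chi(u)$. By \eqref{Lu},
\[
0=\int_{\R^n}m\,\cL_b\big(\chi(u)\big)dx\le\int_{\R^n}m\,\chi'(u)\Big(m^\alpha-\frac34\Big)dx.
\]
Therefore
\[
\frac14\int_{\R^n\setminus B_R}m\,\chi'(u)\,dx\le\int_{B_R}m^{1+\alpha}e^{\varepsilon u}dx.
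\]
Letting $\delta\to0$, we obtain $me^{\varepsilon u}\in L^1$. By \eqref{growth} and \eqref{mean}, $m\le Ce^{-\varepsilon\sigma|x|}$. In particular $\int Vm<\infty$ by \eqref{V}, so $z_0\in\cA$. We take $(u_0,m_0)=(u,m)$.
\end{proof}

\section{Existence of mountain-pass solutions}\label{sec:MP}

For $z=(m,w)$ and $t>0$, let $z^t=(t^nm(t\,\cdot),\,t^{n+1}w(t\,\cdot))$. For $a,t>0$, the map $z\mapsto az^t$ preserves $\cD$, and
\begin{equation}\label{scale}
\cK(az^t)=at^{\gamma'}\cK(z),\qquad \cM(az^t)=a\cM(z),\qquad \cN(az^t)=a^{1+\alpha}t^{n\alpha}\cN(z).
\end{equation}
Recall that $\theta=n\alpha/\gamma'$.

\subsection{The Gagliardo--Nirenberg inequality}

\begin{lemma}\label{lem:GN}
Let $0<\alpha<\alpha^*$. Every pair $az_0^t$ with $a,t>0$ lies in $\cA$ and attains $\Gamma_\alpha$. Moreover
\begin{equation}\label{poho}
\cK(z_0)=\frac{\theta}{1+\alpha}\,\cN(z_0)>0.
\end{equation}
\end{lemma}

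\begin{proof}
Applying \eqref{ineq} to $z_0^t$ gives $t^{\gamma'}\cK(z_0)+\cM(z_0)\ge c\,t^{n\alpha/(1+\alpha)}$ for all $t>0$. By \eqref{equal}, equality holds at $t=1$. So the derivatives of the two sides agree at $t=1$, which is \eqref{poho}.

Let $z\in\cD$. Then $0<\cN(z)<\infty$ by \eqref{ineq}. By \eqref{scale}, the quotient defining $\Gamma_\alpha$ is invariant under $z\mapsto az^t$, and we can use this freedom to arrange $\cM(z)=\cM(z_0)$ and $\cN(z)=c$. Now \eqref{ineq} and \eqref{equal} give $\cK(z)\ge\cK(z_0)$. Hence $z_0$, and with it every $az_0^t$, attains $\Gamma_\alpha$. These pairs lie in $\cA$ by the regularity and exponential decay of $m_0$.
\end{proof}

\subsection{The mountain-pass level}

Assume from now on that $\alpha_*<\alpha<\alpha^*$, so that $\theta>1$. Since $\gamma'/\alpha\ne n$, we can choose $\ell>0$ with $\ell^{\gamma'/\alpha-n}\cM(z_0)=M$. Define
\[
\hat u(x)=\ell^{\gamma'-2}u_0(\ell x),\qquad \hat m(x)=\ell^{\gamma'/\alpha}m_0(\ell x),\qquad \hat\lambda=-\ell^{\gamma'}.
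\]
By the homogeneity of $H$, this triple solves \eqref{MFG}. It has the regularity and decay stated in Theorem \ref{thm:MP}. The associated pair is $\hat z=\ell^{\gamma'/\alpha-n}z_0^\ell\in\cA_M$.

\begin{proof}[Proof of Theorem \ref{thm:GN}]
Apply Lemma \ref{lem:GN}, and note that $\hat z$ has the form $az_0^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MP}]
It remains to identify the level. Write $\hat K=\cK(\hat z)$ and $\hat N=\cN(\hat z)$. In passing from $z_0$ to $\hat z$, the quantities $\cK$ and $\cN$ are multiplied by the same factor. So \eqref{poho} gives $\hat N/(1+\alpha)=\hat K/\theta$. Together with Theorem \ref{thm:GN}, this shows that every $z\in\cA_M$ with finite $\cK$ satisfies
\begin{equation}\label{two}
\cJ(z)=\cK(z)-\frac{\hat K}{\theta}\,\frac{\cN(z)}{\hat N},\qquad \frac{\cK(z)}{\hat K}\ge\Big(\frac{\cN(z)}{\hat N}\Big)^{1/\theta}.
\end{equation}
Put $e=\cJ(\hat z)=(1-1/\theta)\hat K\in(0,\hat K)$. For all $t>0$, we have $\hat z^t\in\cA_M$ and
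\begin{equation}\label{fiber}
\cJ(\hat z^t)=\hat K\Big(t^{\gamma'}-\frac{t^{\gamma'\theta}}\theta\Big)\le e.
\end{equation}
Let $0<R_0\le e$. The pairs $\hat z^t$ with $t$ small and with $t$ large provide endpoints satisfying \eqref{ends}. Now let $z_1,z_2$ be any such endpoints.

\smallskip
\emph{Lower bound.} Since $\cK(z_1)\le e<\hat K$, \eqref{two} gives $\cN(z_1)<\hat N$. If $\cN(z_2)\le\hat N$, then \eqref{two} would give $\cK(z_2)/\hat K\ge\cN(z_2)/\hat N$, and hence $\cJ(z_2)\ge0$. So $\cN(z_2)>\hat N$. Every path in $\Gamma$ therefore contains a point $z$ with $\cN(z)=\hat N$. At this point $\cK(z)\ge\hat K$, and so $\cJ(z)\ge e$. Thus $e_{MP}\ge e$.

\smallskip
\emph{Upper bound.} Fix $\varepsilon\in(0,1)$ with $\cK(\hat z^\varepsilon)\le R_0$, and let $T>1$ be large. Join $z_1$ to $z_2$ by the following four arcs.
\begin{enumerate}
\item The segment from $z_1$ to $\hat z^\varepsilon$. Here $\cJ\le\cK\le R_0\le e$, because $\cK$ is convex.
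\item The dilations $\hat z^t$ for $\varepsilon\le t\le T$. Here $\cJ\le e$ by \eqref{fiber}, with equality at $t=1$.
\item The segment from $\hat z^T$ to $z_2^T$. At each of its points, one of the two convex weights is at least $1/2$. Hence
\[
\cJ\le T^{\gamma'}\max\{\hat K,\cK(z_2)\}-\frac{T^{n\alpha}\min\{\hat N,\cN(z_2)\}}{2^{1+\alpha}(1+\alpha)},
\]
which is negative for large $T$, since $n\alpha>\gamma'$.
\item The dilations $z_2^t$ as $t$ decreases from $T$ to $1$. Here $\cJ(z_2^t)\le t^{\gamma'}\cJ(z_2)<0$.
\end{enumerate}
These arcs are continuous, since dilation is strongly continuous in Lebesgue and Sobolev spaces with finite exponent. They lie in $\cA_M$. Indeed, this set is convex and contains every $\hat z^t$. It also contains $z_2^t$ for $t\ge1$: writing $z_2=(m_2,w_2)$, we have $\int V(x/t)m_2(x)\,dx<\infty$ by \eqref{V}. The maximum of $\cJ$ along the path is $e$, so $e_{MP}=e=\cJ(\hat z)$.
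\end{proof}

\begin{remark}\label{rem:top}
The lower bound uses only the continuity of $\cN$ along a path. Continuity of $\cK$ would serve equally well: we have $\cK(z_1)<\hat K<\cK(z_2)$, and \eqref{two} gives $\cJ\ge e$ wherever $\cK=\hat K$. Along the four arcs, both $\cN$ and $\cK$ are continuous. (On a segment, $\cK$ is finite, convex and lower semicontinuous.) So $e_{MP}$ has the same value for any class of paths that contains this path and makes one of $\cN$, $\cK$ continuous.
\end{remark}

\section{Conclusions}

The mountain-pass solution of \eqref{MFG} comes from one minimization over bounded periodic functions, followed by one limit. Since the data of the Hamilton--Jacobi equation are always bounded, Lemma \ref{lem:grad} takes the place of maximal regularity. Centering at the minimum of $u_k$ prevents vanishing, and the Pohozaev identity \eqref{poho} follows from optimality. Strict convexity and second derivatives of $H$ play no role. For example, the theorems cover $H(p)=\sum_i|p_i|^\gamma$ with $1<\gamma<2$, which is not $C^2$ across the coordinate hyperplanes.

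The argument does depend on the homogeneity of $H$ and of the coupling, and Lemma \ref{lem:cap} gives no bound when $\alpha=\alpha^*$. It also leaves open the uniqueness of the optimizers.

\end{document}
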